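\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Smoothness at a singular orbit via spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Verdiani and Ziller that decide when a cohomogeneity one metric extends smoothly across a singular orbit. Both follow by expanding the metric in finitely many equivariant harmonic polynomials on the slice.
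\end{abstract}

\maketitle

\section*{Introduction}

A group action has cohomogeneity one when its principal orbits have codimension one. An invariant metric then amounts to finitely many functions of one variable, and equations such as Einstein's become ordinary differential equations. The price is a boundary condition at each singular orbit, where these functions have to fit together to a smooth tensor. Verdiani and Ziller \cite{VZ1} described this condition in two theorems. The purpose of this note is to derive both from one short argument.

\smallskip

Near a singular orbit the manifold is $M=G\times_KV$. Here $K\subset G$ is compact and acts orthogonally on a Euclidean space $(V,g_0)$, transitively on the unit sphere $\Sph^\ell$, $\ell>0$. Let $H$ be the stabilizer of a unit vector $e_0$, and let $c(t)=te_0$. The regular part of $M$ is the complement of the zero section $G/K$.

\begin{main}\label{A}
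A smooth $G$ invariant metric on the regular part of $M$ extends smoothly to $M$ if and only if its restriction to each $2$-plane in $V$ containing $e_0=\dot c(0)$ extends smoothly to the origin.
\end{main}

Now suppose that $c$ is a unit speed normal geodesic, so that $g=dt^2+h_t$. Choose splittings $\fg=\fk\oplus\fm$ and $\fk=\fh\oplus\fp$, invariant under $\Ad_K$ and $\Ad_H$ respectively. By means of action fields, $h_t$ is an $\Ad_H$ invariant inner product on $\fn=\fp\oplus\fm$. In a basis $X_i$ of $\fn$ it has entries $g_{ij}(t)=g(X_i^*,X_j^*)_{c(t)}$. The number $r$ of independent entries is the dimension of the space of $\Ad_H$ invariant symmetric bilinear forms on $\fn$. One such form is $g^0$, which equals $g_0(Xe_0,Ye_0)$ for $X,Y\in\fp$ and has kernel $\fm$.

\begin{main}\label{B}
There are numbers $a_{ij}^k$ and integers $d_k\ge0$, independent of the metric, such that $g=dt^2+h_t$ extends smoothly to $M$ if and only if
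$$
\sum_{i,j}a_{ij}^k\,\bigl(g_{ij}(t)-t^2g^0_{ij}\bigr)=t^{d_k}\phi_k(t^2),\qquad k=1,\dots,r,\quad t>0,
$$
with $\phi_1,\dots,\phi_r$ smooth on $[0,\infty)$. This system can be solved for the $g_{ij}$. For a suitable basis $X_i$, all $a_{ij}^k$ are integers.
\end{main}

We have made three points explicit that the statements in \cite{VZ1} leave implicit. First, the term $t^2g^0_{ij}$ is the normalization of \cite[Section 3.1]{VZ1}. It cannot be omitted, since the cone $dt^2+a^2t^2d\theta^2$ is smooth only for $a^2=1$. Second, integrality refers to a choice of basis, since basis vectors can be rescaled at will; in \cite{VZ2} the coefficients are taken to be real. Third, extensions are understood as symmetric tensors. In Theorem~\ref{A} their positivity at the singular orbit can be read off on any one plane, and in Theorem~\ref{B} it means that $\lim_{t\to0}h_t$ is positive definite on $\fm$.

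\smallskip

The proof in \cite{VZ1} uses the classification of transitive actions on spheres, an induction on the order of differentiability, and a separate computation for each type of pair of modules under certain circles in $K$. None of these is needed here. We write the metric on the slice as $\sum u_k(|x|)\Psi_k(x/|x|)$ with harmonic polynomials $\Psi_k$. Smoothness on planes forces $u_k(t)=t^{\deg\Psi_k}\phi_k(t^2)$, and then the metric is $\sum\phi_k(|x|^2)\Psi_k(x)$, which is visibly smooth.

The closest earlier work is that of Eschenburg and Wang \cite{EW}, see also \cite[Sections 3 and 5]{Bu}. They showed that a tensor which is smooth up to $t=0$ along $c$ extends if and only if each Taylor coefficient comes from an equivariant homogeneous polynomial of the corresponding degree. The evaluation map in Lemma~\ref{basis} and the operator in Lemma~\ref{operator} appear in their work. The equivalence of (a) and (c) in Proposition~\ref{key} can be viewed as their criterion written in a harmonic basis, but we do not use that criterion. The idea of testing Taylor terms on $2$-planes is due to Bochnak and Siciak \cite{BS}, who used it for analytic functions; see also \cite{BKK}. Our elimination of redundant equations is an ordered form of the row reduction in \cite{VZ1}.

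\smallskip

Section 1 passes to the slice and recalls some classical facts. Theorem~\ref{A} is proved in Section 2. Section 3 translates the result into equations for the $g_{ij}$, Section 4 contains two examples, and Section 5 completes the proof of Theorem~\ref{B}. Section 6 is a supplement, on which the two theorems do not depend. It concerns the finite list of planes proposed in \cite[Section 2]{VZ1}. That list is insufficient when $K=\Sp(1)$ acts on $\R^4$ (Example 2), while for every other action on the slice one of its planes is already enough.

\section{Preliminaries}

Along the slice we trivialize $TM$ by sending $(v,Y)\in V\oplus\fm$ to $v+Y^*(x)\in T_xM$. This trivialization is $K$ equivariant. Hence a $G$ invariant metric on the regular part is given by a smooth $K$ equivariant map
$$
F\colon V\setminus\{0\}\to W=S^2(V\oplus\fm)^*.
$$
The map $(Y,x)\mapsto\exp(Y)\cdot x$ is a chart of $M$ near $(0,0)\in\fm\times V$. By $G$ invariance, the metric therefore extends smoothly to $M$ if and only if $F$ extends smoothly to $V$. The restriction of the metric to a plane $P\subset V$ means, as in \cite{VZ1}, the map $F|_{P\setminus\{0\}}$. If it extends smoothly to $P$, we say that $F$ is smooth on $P$.

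We use the following classical facts, see \cite[Introduction, \S3]{He} and \cite{Wh}.
\begin{itemize}
\item[(i)] The eigenfunctions of the Laplacian $\Delta$ of $\Sph^\ell$ are the restrictions of the homogeneous harmonic polynomials, and degree $n$ corresponds to the eigenvalue $-n(n+\ell-1)$. On $\Sph^\ell$, a polynomial of degree at most $j$ is a sum of such harmonics of degree at most $j$.
\item[(ii)] A smooth even function on $\R$ has the form $\phi(t^2)$ with $\phi$ smooth.
\end{itemize}

\section{Reduction to 2-planes}

In this section $W$ can be any finite dimensional real representation of $K$, so the results apply to all invariant tensors. We write $W^H$ for the space of vectors fixed by $H$.

\begin{lemma}\label{basis}
There are equivariant homogeneous harmonic polynomial maps $\Psi_1,\dots,\Psi_s\colon V\to W$ whose values at $e_0$ form a basis of $W^H$.
\end{lemma}

\begin{proof}
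Evaluation at $e_0$ identifies the equivariant maps $\Sph^\ell=K/H\to W$ with $W^H$. The Laplacian preserves this finite dimensional space of smooth maps and is symmetric for the $L^2$ product. Take a basis of eigenvectors and apply (i).
\end{proof}

Let $n_k$ be the degree of $\Psi_k$, and let $\lambda_1,\dots,\lambda_s$ be the linear forms on $W^H$ dual to the basis $\Psi_k(e_0)$.

\begin{proposition}\label{key}
Let $F\colon V\setminus\{0\}\to W$ be smooth and equivariant, and put $u_k(t)=\lambda_k(F(te_0))$. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ extends smoothly to $V$;
\item[(b)] $F$ is smooth on every $2$-plane containing $e_0$;
\item[(c)] $u_k(t)=t^{n_k}\phi_k(t^2)$ for all $k$ and $t>0$, with $\phi_k$ smooth on $[0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{expansion}
F(tx)=\sum_k u_k(t)\,\Psi_k(x)\qquad\text{for } x\in\Sph^\ell,\ t\ne0,
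\end{equation}
since both sides are equivariant in $x$ and agree at $e_0$. If (c) holds, then $F(x)=\sum\phi_k(|x|^2)\Psi_k(x)$, which gives (a). Clearly (a) implies (b).

Assume (b). Then each $u_k$ extends smoothly to $\R$, and replacing $(t,x)$ by $(-t,-x)$ in \eqref{expansion} shows that $u_k(-t)=(-1)^{n_k}u_k(t)$. Also, $F$ is smooth on every $2$-plane through $0$, since $K$ moves any such plane to one containing $e_0$. Fix $j\ge0$ and define, for $x\ne0$,
\begin{equation}\label{taylor}
T(x)=\frac{d^j}{dt^j}\Big|_{t=0}F(tx)=|x|^j\sum_k u_k^{(j)}(0)\,\Psi_k\bigl(x/|x|\bigr).
\end{equation}
The second expression shows that $T$ is smooth on $V\setminus\{0\}$. The first shows that on each $2$-plane through $0$ it is a polynomial of degree at most $j$. Any two vectors lie in such a plane, so $\partial_v^{\,j+1}T(x)=0$ for all $v$ and all $x\neq0$. By polarization, all derivatives of $T$ of order $j+1$ vanish. As $V\setminus\{0\}$ is connected, $T$ is a polynomial of degree at most $j$. By (i), its restriction to $\Sph^\ell$ has no harmonic component of degree greater than $j$, and hence
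$$
u_k^{(j)}(0)=0\qquad\text{whenever } j<n_k .
$$
Thus $u_k(t)/t^{n_k}$ is smooth and even, and (c) follows from (ii).
\end{proof}

The equivalence of (a) and (b) is Theorem~\ref{A}.

\section{Smoothness along the normal geodesic}

\subsection{The equations}
Let $g=dt^2+h_t$ and return to $W=S^2(V\oplus\fm)^*$. This is the sum of the $K$ modules
$$
W_0=S^2\fm^*,\qquad W_1=V^*\otimes\fm^*,\qquad W_2=S^2V^*.
$$
We apply Lemma~\ref{basis} to each summand, so that $\Psi_k$ takes values in some $W_{b_k}$, and we set $d_k=n_k+b_k$.

Identify $\fp$ with $e_0^\perp\subset V$ by $X\mapsto Xe_0$. The $\Ad_H$ invariant symmetric forms on $\fn$ then become the $r$ dimensional space
$$
U=\{A\in W^H\mid A(e_0,\cdot)=0\},
$$
which is the sum of its intersections with the $W_b$. Regard $g_0$ as a $K$ invariant element of $W_2$. Since $c$ has unit speed and is normal to the orbits, $F(te_0)-g_0$ lies in $U$. Let $f_b(t)$ be its component in $W_b$. As $X^*(c(t))=tXe_0$ for $X\in\fp$, we have
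$$
h_t-t^2g^0=f_0(t)+tf_1(t)+t^2f_2(t).
$$
Proposition~\ref{key}, applied to $F-g_0$, now says that $g$ extends smoothly if and only if
\begin{equation}\label{system}
\lambda_k(h_t-t^2g^0)=t^{d_k}\phi_k(t^2),\qquad k=1,\dots,s,\quad t>0,
\end{equation}
with $\phi_k$ smooth on $[0,\infty)$. These equations have the form required in Theorem~\ref{B}, except that $s$ is larger than $r$.

If they hold, then $F(0)-g_0$ is $K$ invariant and has $e_0$, hence all of $V$, in its kernel. So $F(0)=g_0\oplus\lim_{t\to0}h_t|_{\fm}$, which gives the positivity criterion stated in the Introduction.

\subsection{Computing the coefficients}
The next lemma is not needed for the proofs of the theorems. It shows that $\lambda_k$ and $d_k$ are found by diagonalizing one matrix, built from Lie brackets and the slice representation. Let $\rho$ denote the action of $\fk$ on $W$.

\begin{lemma}\label{operator}
Let $Z_1,\dots,Z_\ell$ be a basis of $\fp$ that is orthonormal for $g^0$, and let $C=-\sum\rho(Z_i)^2$. Evaluation at $e_0$ carries $-\Delta$ to $C|_{W^H}$. Thus any eigenbasis of $C|_{W^H}$ can serve as the $\Psi_k(e_0)$, and the eigenvalues are $n_k(n_k+\ell-1)$.
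\end{lemma}

\begin{proof}
Let $\Psi\colon\Sph^\ell\to W$ be equivariant. Differentiating twice along the curves $\exp(\theta Z_i)e_0$ gives $-C\Psi(e_0)=\Delta\Psi(e_0)+d\Psi(\xi)$, where $\xi$ is the component of $\sum Z_i^2e_0$ in $e_0^\perp$. For $Y\in\fp$, skew symmetry yields
$$
g_0(\xi,Ye_0)=-\sum_i g_0(Z_ie_0,Z_iYe_0)=\sum_i g_0(Z_ie_0,[Y,Z_i]e_0).
$$
Since $[Y,\fh]\subset\fp$, the last sum is the trace of $\ad_Y$ on $\fk$. This trace vanishes because $K$ is compact, so $\xi=0$.
\end{proof}

\section{Examples}

\begin{center}{\bf Example 1}\end{center}

Consider $\SO(2)\subset\SO(3)\subset\SO(5)$ with $\SO(3)$ irreducible on $\R^5$, as in \cite[Example 3]{VZ1}. Here $\ell=2$, and $\fm$ is the $7$ dimensional irreducible $K$ module. Fix an $\Ad_K$ invariant inner product $B$ on $\fm$. On the $H$ submodule of weight $m=0,1,2,3$ we have $h_t=x_m(t)B$. In the coordinates $x_0,\dots,x_3$ on $W_0^H$, the standard formulas for representations of $\mathfrak{so}(3)$ give
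$$
C=\begin{pmatrix}24&-24&0&0\\-12&22&-10&0\\0&-10&16&-6\\0&0&-6&6\end{pmatrix}.
$$
The eigenvalues are $0,6,20,42$, so the degrees are $0,2,4,6$. The left eigenvectors give the conditions on $h_t|_\fm$:
\begin{align*}
x_0+2x_1+2x_2+2x_3&=\phi_1(t^2),& 2x_0+3x_1-5x_3&=t^2\phi_2(t^2),\\
3x_0+x_1-7x_2+3x_3&=t^4\phi_3(t^2),& 10x_0-15x_1+6x_2-x_3&=t^6\phi_4(t^2).
\end{align*}

\medskip
\begin{center}{\bf Example 2}\end{center}

Let $K=\Sp(1)\subset G=\Spin(5)$ be the lift of the subgroup $\SO(3)$ above, and let $V=\mathbb H$, $e_0=1$, $H=\{1\}$. The module $W_0=S^2\fm^*$ contains a $13$ dimensional irreducible summand $E$. For $q\in\{i,j,k\}$ the circle $e^{q\theta}$ has weights $0,\pm2,\dots,\pm12$ on $E\otimes\C$. The vanishing of the components of weight $\pm12$ for all three circles amounts to six real linear conditions, so some nonzero $A\in E$ satisfies them. For small $t$ consider the metric
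$$
h_t=t^2g^0+B+t^{10}A .
$$
On the plane spanned by $1$ and $q$, with complex coordinate $z$, we have
$$
F=g_0+B+\sum_{|m|\le5}z^{5+m}\bar z^{5-m}A_{2m},
$$
where $A_{2m}$ is the component of $A$ of weight $2m$. Hence $F$ is smooth on all three planes. But $C$ is the Casimir operator and equals $12\cdot14$ on $E$. So \eqref{system} requires vanishing to order $12$, and the metric is not smooth.

Thus the three planes prescribed for this action by the proposition in \cite[Section 2]{VZ1} do not suffice. Theorems~\ref{A} and~\ref{B} are not affected.

\section{Proof of Theorem B}

We first select $r$ of the equations \eqref{system}. Number them so that $d_1\ge d_2\ge\dots\ge d_s$, and discard the $k$-th one whenever $\lambda_k=\sum_{j<k}c_j\lambda_j$ on $U$ for some constants $c_j$. The remaining forms restrict to a basis of $U^*$. Hence $r$ equations remain, and they can be solved for $h_t$.

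To see that nothing is lost, choose $w\in K$ with $we_0=-e_0$, and let $\sigma$ act on $W_b$ as $(-1)^bw$. Since $w$ normalizes $H$, the map $\sigma$ preserves $U$. Moreover $w\Psi_j(e_0)=\Psi_j(-e_0)$, so $\lambda_j\circ\sigma=(-1)^{d_j}\lambda_j$. Composing the relation $\lambda_k=\sum_{j<k}c_j\lambda_j$ with $\sigma$, we see that it remains true if we keep only the terms with $d_j\equiv d_k \pmod 2$. For these terms $d_j-d_k$ is even and nonnegative. So the $k$-th equation follows from the preceding ones, with
$$
\phi_k(\tau)=\sum_j c_j\,\tau^{(d_j-d_k)/2}\phi_j(\tau).
$$
By induction on $k$, the $r$ remaining equations are equivalent to \eqref{system}. This proves Theorem~\ref{B} with real coefficients, in any basis.

\smallskip

It remains to choose a basis in which the coefficients are integers. Let $K_0$ be the identity component of $K$. If $\ell=1$, let $K'\subset K_0$ be a circle acting nontrivially on $V$. If $\ell\ge2$, let $K'=[K_0,K_0]$. In both cases $K'$ is transitive on $\Sph^\ell$. Indeed, in the second case $\Sph^\ell$ fibers with connected fibers over the torus $\Sph^\ell/K'$, which is therefore simply connected and hence a point. Since $F$ is $K'$ equivariant and $U\subset W^{H\cap K'}$, the whole argument can be run with $\Psi_k$, $\lambda_k$ and $w$ chosen for $K'$, and with the same space $U$.

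There are bases of $\fk'$, $V$ and $\fm$ such that the basis elements of $\fk'$ act on $V$ and $\fm$ by rational matrices. For a circle this is clear. In the semisimple case it follows from a theorem of Raghunathan, found again by Eberlein (see \cite{Mo}): a compact semisimple Lie algebra has a $\mathbb Q$-form for which every finite dimensional real representation has an invariant $\mathbb Q$-form.

Rescale the basis of $V$ by a common factor and move the three bases by an element of $K'$, so that the first basis vector of $V$ is $e_0$. Then $g_0$ is rational, being the unique solution of the rational linear equations that express $\fk'$ invariance and $g_0(e_0,e_0)=1$. Let $X_i$ consist of the basis of $\fm$ and a rational basis of $e_0^\perp\simeq\fp$.

For a homogeneous polynomial map $V\to W_b$ of given degree, being harmonic and $\fk'$ equivariant is a rational linear system in its coefficients. We may therefore take the $\Psi_k$ with rational coefficients. Then the vectors $\Psi_k(e_0)$ are rational, and the $\lambda_k$ extend to rational linear forms on $W$. Clearing denominators finishes the proof. \qed

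\section{Actions on spheres}

We finally ask how many planes are needed in Theorem~\ref{A}. This is the only place where the classification of transitive actions on spheres enters.

\begin{proposition}
Finitely many planes, independent of the metric, suffice in Theorem~\ref{A}. Unless $K_0$ acts as $\Sp(1)$ on $\R^4$, it suffices to take the single plane $P$ spanned by $e_0$ and a unit vector $v$ in the largest irreducible $H\cap K_0$ submodule of $e_0^\perp$.
\end{proposition}

\begin{proof}
We may assume $\ell\ge2$. Let $N\subset V\otimes\C$ be the null cone of $g_0$. It is an irreducible quadric. By (i), a nonzero homogeneous harmonic polynomial is not divisible by $|x|^2$, so it cannot vanish on a nonempty open subset of $N$.

Let $v\perp e_0$ be any unit vector, put $z=e_0+\sqrt{-1}\,v\in N$, and suppose that $F$ is smooth on the plane spanned by $e_0$ and $v$. As in Proposition~\ref{key}, the $u_k$ are smooth and have the correct parity. If (c) fails, then for some $j$ the top harmonic component $\Psi\neq0$ of $T|_{\Sph^\ell}$ in \eqref{taylor} has degree $n>j$. Now $T(e_0\cos\theta+v\sin\theta)$ is a trigonometric polynomial of degree at most $j$, and its Fourier coefficient of index $-n$ is $2^{-n}\Psi(z)$. Hence $\Psi(z)=0$.

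It is thus enough to find points $z$ at which no nonzero equivariant homogeneous harmonic $\Psi$ vanishes simultaneously. All the points $z$ together have this property, since the multiples of their $K$ translates fill out $N$. As the $\Psi$ span a finite dimensional space, finitely many of them have it as well.

A single $z$ has the property if its orbit under $\exp(\fk\otimes\C)$ and the nonzero scalars generates an open subset of $N$. Let $\fk_v$ be the isotropy algebra of $v$. We have $T_zN=\C z\oplus(P^\perp\otimes\C)$, and $\fk z$ contains $\sqrt{-1}\,\fh v$ and $\fk_ve_0$. So it suffices to show that
\begin{equation}\label{span}
\fh v+\fk_ve_0=P^\perp .
\end{equation}
Apart from $\Sp(1)$, the image of $K_0$ in $\SO(V)$ is one of the following groups, each listed with a division algebra $\mathbb F$ (see \cite{Zi}):
\begin{itemize}
\item $\SO(m)$, $\mathrm G_2$ or $\Spin(7)$, with $\mathbb F=\R$;
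\item $\Un(m)$ for $m\ge2$, or $\SU(m)$ for $m\ge3$, with $\mathbb F=\C$;
\item $\Sp(m)$, $\Sp(m)\Un(1)$ or $\Sp(m)\Sp(1)$ for $m\ge2$, with $\mathbb F=\mathbb H$;
\item $\Spin(9)$, with $\mathbb F=\mathbb O$.
\end{itemize}
In each case the stabilizer of a unit vector $x$ preserves the $\mathbb F$-line $L_x$ through $x$ and is transitive on the unit sphere of $L_x^\perp$. The largest summand of $e_0^\perp$ is $L_{e_0}^\perp$, and for $v$ in this summand $L_v\perp L_{e_0}$. Therefore $\fh v=(L_{e_0}+\R v)^\perp$ and $\fk_ve_0=(L_v+\R e_0)^\perp$. Since $(L_{e_0}+\R v)\cap(L_v+\R e_0)=P$, this proves \eqref{span}.
\end{proof}

\end{document}
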